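\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\ra}{\longrightarrow}
\newcommand{\calE}{\mathscr{E}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\calK}{\mathscr{K}}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\Quot}{\underline{\mathrm{Quot}}^n_{F/X/S}}

\newtheorem*{summary}{Theorem}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\title{The Quot functor of points and its diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14A20, 14C05, 14D22}
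\keywords{Quot scheme, algebraic space, Grassmannian}

\begin{document}

\begin{abstract}
We give a short proof of Skjelnes' theorem that the Quot functor of $n$
points, for a quasi-coherent sheaf on a separated algebraic space $X/S$, is
a separated algebraic space. No finiteness is assumed of $X$, of $S$ or of
the sheaf. We first show that the diagonal is closed, and this removes the
need to construct Weil restrictions or module restrictions.
\end{abstract}

\maketitle

\section*{Introduction}

In this note we construct the Quot space of points directly from
Grassmannians. Our point is that the laborious part of the known
construction by \'etale charts can be omitted if the diagonal is treated first.

Let $F$ be a quasi-coherent sheaf on an algebraic space $X$ over $S$. The
functor $\Quot$ classifies flat families of quotients of $F$ of length $n$.
Under finiteness hypotheses it was shown to be representable by Grothendieck
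\cite{FGA} when $X\ra S$ is projective, and by Artin \cite{Artin} when
$X\ra S$ is separated. Gustavsen, Laksov and Skjelnes \cite{GLS} treated
arbitrary affine schemes. The general statement is the main theorem of
Skjelnes \cite[Theorem 2]{Sk}.

\begin{summary}
For every separated morphism $X\ra S$ of algebraic spaces, every
quasi-coherent sheaf $F$ on $X$ and every $n\geq 0$, the functor $\Quot$ is
an algebraic space, separated over $S$.
\end{summary}

One word in the definition of the functor needs care. In \cite{Sk} the
support of a quotient is asked to be \emph{finite} over the base, whereas
our supports are \emph{integral} over the base. The two conditions agree if
$X\ra S$ is locally of finite type, if $F=\calO_X$, or if the test scheme is
locally noetherian. In general the theorem has to be read with integral
supports: Example \ref{finite} shows that the literal reading fails already
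for affine $X$.

We know of two earlier proofs. Skjelnes takes an \'etale map $Y\ra X$ with
$Y$ affine, and covers the Quot functor of $X$ by the locus $\Omega_Y$ of
quotients on $Y$ whose support embeds in $X$. The fibres of this cover are
Weil restrictions along the supports. For the Hilbert functor the supports
are finite and flat, so these restrictions exist by classical results (see
\cite{FGA}, \cite{ES} and \cite{RydhHilb}). For the Quot functor the supports
need not be flat. To deal with this, Sections 1--5 of \cite{Sk} construct
non-commutative Weil restrictions, module restrictions and the isomorphic
image functor, and the results are then carried to the Quot functor through
two auxiliary stacks. The second proof, by Hall and Rydh
\cite[Theorem B]{HR}, gives a far more general theorem. It rests on
noetherian approximation and on the algebraicity of the stack of coherent
sheaves, which comes from Artin's criteria.

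We keep the cover of \cite{Sk} and use none of this machinery. The diagonal
of the Quot functor is defined by the vanishing of linear maps, so it is
closed. The locus $\Omega_Y$ is locally closed in a Grassmannian. Hence the
fibre of the cover over a $T$-valued point is a closed subscheme of
$\Omega_Y\times_ST$, and there is nothing left to construct. Once the fibre
is known to be a scheme, its \'etaleness can be read off from its functor of
points, and flatness of the support plays no role.

The ingredients have precedents. The description of the fibres by liftings
of the support is in \cite{Sk}, and goes back to \cite{FGA} for the Hilbert
functor. Integral supports, and the open locus where they embed in $X$, were
used by Rydh for families of zero cycles \cite{RydhCycles}. Our argument for
the diagonal is the standard one, given for the Hilbert functor in
\cite[Lemma 2.1]{RydhHilb}. There, as in \cite{Sk}, the closed diagonal
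serves to prove separatedness. What we add is the observation that it also
replaces the existence theorems for restrictions.

\section{Closed conditions and \'etaleness}

This section contains the two elementary lemmas on which the proof is based.

\subsection{Conventions}
Rings are commutative and unital. An algebraic space is an fppf sheaf whose
diagonal is representable by schemes, and which admits an \'etale surjection
from a scheme. For a scheme $P$ over a ring $A$ and an $A$-algebra $A'$, we
write $P(A')$ for the set of $A$-morphisms $\Spec(A')\ra P$. A \emph{nil
ideal} is an ideal consisting of nilpotent elements.

\subsection{Results used}
Apart from flat descent and basic properties of modules and morphisms, we
use the following three facts.
\begin{enumerate}
\item[(A)] For any module $N$ over a ring $A$, the Grassmann functor of
locally free rank $n$ quotients of $N$ is an $A$-scheme \cite[9.7.4]{EGAI}.
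\item[(B)] An $A$-scheme $P$ is \'etale if and only if $A'\mapsto P(A')$
commutes with filtered colimits and $P(A')\ra P(A'/I)$ is bijective for all
nilpotent ideals $I\subseteq A'$ \cite[8.14.2 and 17.3.1]{EGAIV}.
\item[(C)] A finite monomorphism is a closed immersion
\cite[18.12.6]{EGAIV}.
\end{enumerate}

\begin{lemma}\label{vanishing}
Let $u\colon N\ra M$ be a map of $A$-modules, with $M$ finitely generated
and projective. There is an ideal $J\subseteq A$ such that, for every
$A$-algebra $A'$, we have $u\otimes_AA'=0$ if and only if $JA'=0$.
\end{lemma}

\begin{proof}
Write $M$ as a direct summand of $A^r$, and let $J$ be generated by the
coordinates of the elements of $u(N)$.
\end{proof}

\begin{lemma}\label{etale}
Let $A\ra B$ be any ring homomorphism, and $V$ an \'etale $B$-scheme.
\begin{enumerate}
\item If $I$ is a nil ideal in a $B$-algebra $C$, then $V(C)\ra V(C/I)$ is
bijective.
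\item If $P$ is an $A$-scheme with $P(A')\cong V(B\otimes_AA')$, naturally
in the $A$-algebra $A'$, then $P$ is \'etale over $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The finitely generated ideals $I_\lambda\subseteq I$ are nilpotent, and
$C/I$ is the filtered colimit of the $C/I_\lambda$. So (1) follows from (B).
The functor $A'\mapsto B\otimes_AA'$ preserves filtered colimits and
surjections with nilpotent kernel. So $P$ inherits both conditions of (B)
from $V$, which gives (2).
\end{proof}

\section{Supports and the diagonal}

From now on $X\ra S$ is a separated morphism of algebraic spaces, $F$ is a
quasi-coherent sheaf on $X$, and $n\geq0$. Base change to a scheme $T$ is
indicated by a subscript. The \emph{support} of a quasi-coherent sheaf of
finite type is the closed subspace defined by its annihilator.

\begin{defn}\label{def}
For an $S$-scheme $T$, let $Q_X(T)=\Quot(T)$ be the set of quasi-coherent
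quotients $F_T\ra\calE$ on $X_T$ such that $\calE$ is of finite type,
$\Supp(\calE)$ is affine over $T$, and the direct image of $\calE$ on $T$ is
locally free of rank $n$. Quotients with the same kernel are identified.
\end{defn}

\subsection{Supports are integral}\label{integral}
Let $T=\Spec(A)$, and let $\calE\in Q_X(T)$ have support $Z=\Spec(B)$. Then
$\calE$ is given by a faithful $B$-module $M$ that is projective of rank $n$
over $A$. In particular $\calE$ is flat over $T$. As
$B\subseteq\End_A(M)$, the Cayley--Hamilton theorem shows that $Z\ra T$ is
integral. It is finite if $X\ra S$ is locally of finite type, if $A$ is
noetherian, or if $F=\calO_X$ (in which case $B=M$). This is the comparison
with \cite[Definition 4.2]{Sk} stated in the introduction.

\subsection{Base change}\label{basechange}
Keep this notation, and let $T'=\Spec(A')$ for an $A$-algebra $A'$. The sheaf
$\calE_{T'}$ is given by the module $M'=M\otimes_AA'$ over
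$B'=B\otimes_AA'$. Since $M$ is finitely generated and faithful, its fibre
at every prime of $B$ is non-zero, by Nakayama's lemma. Hence the fibre of
$M'$ at every prime of $B'$ is non-zero, so every prime contains the
annihilator of $M'$. Thus
\begin{equation}\label{nil}
\Supp(\calE_{T'})\subseteq Z_{T'}\quad\text{is defined by a nil ideal.}
\end{equation}
In particular $\calE_{T'}\in Q_X(T')$, so $Q_X$ is a functor. If $A\ra A'$
is flat the ideal is zero, because the annihilator of a finitely generated
module commutes with flat base change. The three conditions of Definition
\ref{def} are therefore fppf local on $T$. As quasi-coherent subsheaves
descend, $Q_X$ is an fppf sheaf.

\begin{prop}\label{diagonal}
The diagonal $Q_X\ra Q_X\times_SQ_X$ is representable by closed immersions.
\end{prop}

\begin{proof}
Let $T=\Spec(A)$ and $\calE_1,\calE_2\in Q_X(T)$. We must show that equality
of the two quotients is represented by a closed subscheme of $T$. Let
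$\calK$ be the kernel of $F_T\ra\calE_1$, and $u\colon\calK\ra\calE_2$ the
induced map. For $T'=\Spec(A')$ over $T$, the kernel of
$F_{T'}\ra(\calE_1)_{T'}$ is the image of $\calK_{T'}$. It is therefore
contained in the kernel of $F_{T'}\ra(\calE_2)_{T'}$ if and only if
$u_{T'}=0$.

Let $i\colon\Spec(B)\ra X_T$ be the support of $\calE_2$. Then $i^*u$ is a
map of $B$-modules $N\ra M$, with $M$ finitely generated and projective over
$A$. Since $(\calE_2)_{T'}$ is a sheaf on the closed subspace
$\Spec(B\otimes_AA')$, adjunction shows that $u_{T'}=0$ if and only if
$N\otimes_AA'\ra M\otimes_AA'$ is zero. By Lemma \ref{vanishing} this
defines a closed subscheme of $T$. Intersect it with the one obtained by
exchanging $\calE_1$ and $\calE_2$.
\end{proof}

The affine case of the theorem is due to \cite{GLS}. We include a proof, by
the familiar description of submodules as stable subspaces.

\begin{prop}\label{affine}
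If $X$ and $S$ are affine schemes, then $Q_X$ is a scheme.
\end{prop}

\begin{proof}
Let $S=\Spec(A)$ and $X=\Spec(R)$, and let $F$ be given by the $R$-module
$N$. Then $Q_X$ is the subfunctor of the Grassmannian of the $A$-module $N$
consisting of the quotients whose kernel is stable under $R$. Let
$q\colon N\otimes_AA'\ra M$ be an $A'$-valued point of the Grassmannian,
with kernel $K$. Its base change along $A'\ra A''$ has $R$-stable kernel if
and only if the $A'$-linear map
\[
R\otimes_AK\ra M,\qquad r\otimes x\mapsto q(rx),
\]
becomes zero over $A''$. By Lemma \ref{vanishing}, $Q_X$ is closed in the
Grassmannian, which is a scheme by (A).
\end{proof}

\section{Representability}

\subsection{The charts}\label{charts}
Until Theorem \ref{main} we assume that $S$ is affine, and we fix an \'etale
morphism $f\colon Y\ra X$ from an affine scheme. Note that $f$ is separated,
because $Y$ is. Let $Q_Y$ be the Quot functor of $f^*F$, and let
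\[
\Omega_Y(T)=\{\calG\in Q_Y(T)\mid
\Supp(\calG)\ra X_T\text{ is a closed immersion}\}.
\]
By \eqref{nil} this defines a subfunctor of $Q_Y$.

Let $\calG\in\Omega_Y(T)$ have support $j\colon W\ra Y_T$, and put
$w=f_T\circ j$. Then $j^*\calG$ is a quotient of $j^*(f^*F)_T=w^*F_T$. As $w$
is a closed immersion, the composite
\[
F_T\ra w_*w^*F_T\ra w_*j^*\calG=f_{T*}\calG
\]
is surjective, and it is an element of $Q_X(T)$ with support
$w\colon W\ra X_T$. Direct image along a closed immersion commutes with base
change, so we obtain a morphism $f_*\colon\Omega_Y\ra Q_X$.

\begin{lemma}\label{open}
The subfunctor $\Omega_Y\subseteq Q_Y$ is open. In particular $\Omega_Y$ is
a scheme.
\end{lemma}

\begin{proof}
As $X\ra S$ is separated, $Y\times_XY$ is closed in $Y\times_SY$. As $f$ is
\'etale, the diagonal $\Delta$ is open in $Y\times_XY$. Hence
$D=(Y\times_XY)\setminus\Delta$ is a closed subset of $Y\times_SY$. For
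$\calG\in Q_Y(T)$ with support $W$, let $D_\calG$ be the inverse image of
$D$ under $W\times_TW\ra Y\times_SY$.

We claim that $\calG\in\Omega_Y(T)$ if and only if $D_\calG$ is empty. The
map $w\colon W\ra X_T$ is locally of finite type, being a closed immersion
followed by $f_T$. It is integral, because $W\ra T$ is integral
(\ref{integral}) and $X_T\ra T$ is separated. So $w$ is finite, and by (C)
it is a closed immersion if and only if its diagonal is an isomorphism. That
diagonal,
\[
W=W\times_{Y_T}W\ra W\times_{X_T}W,
\]
is a base change of $\Delta\subseteq Y\times_XY$. It is thus an open
immersion with complement $D_\calG$, and the claim follows.

The map $W\times_TW\ra T$ is integral, so the image $C$ of $D_\calG$ is
closed in $T$. For any $T'\ra T$, the support of $\calG_{T'}$ has the same
points as $W_{T'}$, by \eqref{nil}. Hence $D_{\calG_{T'}}$ is the inverse
image of $D_\calG$ in $(W\times_TW)_{T'}$, and it is empty exactly when
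$T'\ra T$ factors through $T\setminus C$. This proves openness, and $Q_Y$ is
a scheme by Proposition \ref{affine}.
\end{proof}

\begin{lemma}\label{fibre}
Let $T=\Spec(A)$, and let $\calE\in Q_X(T)$ have support $Z=\Spec(B)$. Put
$P=\Omega_Y\times_{Q_X}T$, and let $V$ be the \'etale $B$-scheme
$Y\times_XZ$. Then
\[
P(A')\cong V(B\otimes_AA'),
\]
naturally in the $A$-algebra $A'$.
\end{lemma}

\begin{proof}
Let $T'=\Spec(A')$, and let $i\colon Z'\ra X_{T'}$ be the support of
$\calE_{T'}$. An element of $P(A')$ is a quotient $\calG\in\Omega_Y(T')$ with
$f_*\calG=\calE_{T'}$. By \ref{charts} its support maps isomorphically onto
$Z'$, and the inverse is a morphism $s\colon Z'\ra Y_{T'}$ with
$f_{T'}\circ s=i$. Conversely, any such $s$ is a closed immersion, since $i$
is one and $f$ is separated. The composite
\[
(f^*F)_{T'}\ra s_*s^*(f^*F)_{T'}=s_*i^*F_{T'}\ra s_*i^*\calE_{T'}
\]
is then an element of $P(A')$ with support $s\colon Z'\ra Y_{T'}$. A quotient
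is determined by its support and its restriction to the support, so the two
constructions are mutually inverse. Pulling $\calG$ back along a further
base change corresponds to restricting $s$ to the new support. We thus have
natural bijections
\[
P(A')\cong\Hom_X(Z',Y)=\Hom_Z(Z',V).
\]
Finally, the restriction map $V(B\otimes_AA')\ra\Hom_Z(Z',V)$ is bijective
by \eqref{nil} and Lemma \ref{etale}\,(1).
\end{proof}

\begin{prop}\label{cover}
The morphism $f_*\colon\Omega_Y\ra Q_X$ is representable by schemes, and
\'etale.
\end{prop}

\begin{proof}
Let $T\ra Q_X$ be a morphism from a scheme. The fibre product
$P=\Omega_Y\times_{Q_X}T$ is the pull-back of the diagonal of $Q_X$ along
\[
\Omega_Y\times_ST\ra Q_X\times_SQ_X.
\]
By Lemma \ref{open} and Proposition \ref{diagonal} it is a closed subscheme
of the scheme $\Omega_Y\times_ST$. To see that $P\ra T$ is \'etale we may
take $T$ affine, and then Lemma \ref{fibre} and Lemma \ref{etale}\,(2) apply.
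\end{proof}

\begin{thm}\label{main}
For every separated morphism $X\ra S$ of algebraic spaces, every
quasi-coherent sheaf $F$ on $X$ and every $n\geq0$, the functor $Q_X=\Quot$
is an algebraic space, separated over $S$.
\end{thm}

\begin{proof}
By \ref{basechange} and Proposition \ref{diagonal}, $Q_X$ is an fppf sheaf
whose diagonal over $S$ is a closed immersion. Its absolute diagonal is then
representable by schemes, because that of $S$ is. It remains to find an
\'etale surjection from a scheme. If $\{S_\beta\ra S\}$ is an \'etale cover by
affine schemes, then the sheaves $Q_X\times_SS_\beta$ form an \'etale cover of
$Q_X$, and they are the Quot functors of the $X_{S_\beta}\ra S_\beta$. We may
therefore assume that $S$ is affine.

Choose an \'etale cover $\{U_\alpha\ra X\}$ by affine schemes, and let $Y$ run
through the finite disjoint unions of the $U_\alpha$. By Lemma \ref{open} and
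Proposition \ref{cover},
\[
\coprod_Y\Omega_Y\ra Q_X
\]
is an \'etale morphism from a scheme. To prove that it is surjective, let $k$
be an algebraically closed field, and let $\calE$ be a $k$-valued point of
$Q_X$, with support $\Spec(B)$. By \ref{integral} the $k$-algebra $B$ is
finite, so $\Spec(B_{\mathrm{red}})$ consists of finitely many $k$-valued
points of $X$. Each of them lifts to some $U_\alpha$, so all of them lift to
one $Y$. For this $Y$, in the notation of Lemma \ref{fibre}, we have
\[
P(k)\cong V(B)\cong V(B_{\mathrm{red}})\neq\emptyset,
\]
where the second bijection is Lemma \ref{etale}\,(1). Hence $\calE$ lifts to
$\Omega_Y$.
\end{proof}

\begin{ex}\label{finite}
We show that the subfunctor $Q'\subseteq Q_X$ of quotients whose support is
finite over the base need not be an algebraic space. Let $k$ be a field, and
take
\[
S=\Spec(k),\quad X=\Spec(k[x_1,x_2,\ldots]),\quad
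F=\calO_X^{\oplus2},\quad n=2.
\]
For a $k$-vector space $L$, let $A_L=k\oplus L$ with $L^2=0$. A sequence
$v=(v_i)$ in $L$ defines a point $\calE_v\in Q_X(A_L)$, namely the module
$A_L^{\oplus2}$ with its standard generators, on which $x_i$ acts as
$v_i\eta$, where
$\eta=\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$. The
support of $\calE_v$ has coordinate ring
\[
A_L\cdot1\oplus\langle v_1,v_2,\ldots\rangle\cdot\eta .
\]
This ring is finite over $A_L$ exactly when the $v_i$ span a
finite-dimensional space. All the $\calE_v$ reduce to the same point
$e\in Q'(k)$.

For an algebraic space $H$ over $k$, the points of $H(A_L)$ that reduce to a
given $h\in H(k)$ correspond, naturally in $L$, to the linear maps
$h^*\Omega^1_{H/k}\ra L$. As a functor of $L$, this set commutes with
products. Now let $L=\prod_{j\geq1}k$, and let $v_i$ be the $i$-th unit
vector. Each coordinate projection $L\ra k$ takes $\calE_v$ to a point of
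$Q'$. If $Q'$ were an algebraic space, some point of $Q'(A_L)$ over $e$ would
have these same projections. Since $Q_X$ is a scheme, that point would be
$\calE_v$. But the $v_i$ are linearly independent, so
$\calE_v\notin Q'(A_L)$.
\end{ex}

\begin{rem}
On the way to the Quot theorem, \cite[Theorem 1]{Sk} shows that push-forward
of sheaves along any affine morphism $Y\ra X$ has fibres that are schemes. We
did not need this, but it also follows from Lemma \ref{vanishing}, by the
argument of \cite[\S4]{HR}. Let $A$, $B$ and $M$ describe a sheaf as in
\ref{integral}, and write $Y\times_X\Spec(B)=\Spec(R)$. The $A'$-valued
points of the fibre are the $A$-linear maps $R\ra\End_A(M)\otimes_AA'$ that
are multiplicative and extend the action of $B$. The linear maps are
represented by the symmetric algebra of $R\otimes_A\End_A(M)^\vee$, and both
conditions are closed by the lemma. So the fibre is affine.
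\end{rem}

\end{document}
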